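\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\defi}[1]{\emph{#1}}
\DeclareMathOperator{\rev}{rev}

\title[Asymptotically optimal counterexamples to Winkler's conjecture]{Asymptotically optimal counterexamples to \\ Winkler's conjecture on Venn diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Winkler conjectured in 1984 that one can add a curve to any simple Venn diagram so as to obtain a simple Venn diagram again, or equivalently, that the dual graph of the diagram is Hamiltonian.
Brenner, Kleist, M\"utze, Rieck and Verciani recently found counterexamples with $n$ curves for all $n\geq 6$.
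We determine asymptotically how badly the conjecture can fail.
We construct simple Venn diagrams with $n$ convex curves in which every cycle and every matching of the dual graph covers at most $(2/3+o(1))2^n$ of the $2^n$ regions, and in which every curve that extends the diagram passes through at least $(1/3-o(1))2^n$ of the existing crossings.
These constants are best possible:
The dual graph of every simple Venn diagram has a cycle through more than two thirds of the regions, and every simple Venn diagram can be extended by a curve that passes through at most one third of the crossings.
The proofs do not use a computer.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An \defi{$n$-Venn diagram} consists of $n$ simple closed curves in the plane with finitely many intersection points, such that for every subset of the curves, the points that lie inside these curves and outside all others form a single nonempty connected region.
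The diagram is \defi{simple} if no point lies on three curves, in which case it has $2^n-2$ crossings.
It is \defi{monotone} if for $0<k<n$, each region inside exactly $k$ curves has a neighboring region inside $k-1$ curves and one inside $k+1$ curves.
By a theorem of Bultena, Gr\"unbaum and Ruskey~\cite{BGR}, a diagram is monotone if and only if it can be drawn with convex curves.
For background we refer to the survey of Ruskey and Weston~\cite{RW}.

\subsection{Winkler's conjecture}

The classical constructions of Venn diagrams add one curve at a time.
Winkler~\cite{Win} conjectured that this process can be started from any simple diagram.

\begin{conjecture}
\label{conj:winkler}
For every simple $n$-Venn diagram there is a curve whose addition gives a simple $(n+1)$-Venn diagram.
\end{conjecture}

If the result need not be simple, then such a curve always exists.
This was conjectured by Gr\"unbaum~\cite{Gru} and proved by Chilakamarri, Hamburger and Pippert~\cite{CHP}.
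Conjecture~\ref{conj:winkler} itself holds for $n\leq 5$, but Brenner, Kleist, M\"utze, Rieck and Verciani~\cite{BKMRV} disproved it for all $n\geq 6$, and for monotone diagrams for all $n\geq 7$.
This leaves the question of how far a simple diagram can be from satisfying the conjecture.

\subsubsection{Translation to the dual graph}

Let $Q_n$ be the hypercube on the subsets of $[n]:=\{1,\ldots,n\}$, in which $x$ and the symmetric difference $x\oplus\{j\}$ are joined by an edge of \defi{type}~$j$.
We label each region of a simple $n$-Venn diagram~$D$, $n\geq 2$, by the set of curves that enclose it.
The \defi{dual graph}~$Q(D)$ has the regions as vertices, and one edge for each curve segment between two consecutive crossings.
It has the following properties (see~\cite{BKMRV}):
\begin{enumerate}[label=(Q\arabic*),leftmargin=12mm]
\item It is a connected spanning subgraph of~$Q_n$.
\item It is a plane graph, and each face is bounded by a 4-cycle. In particular, it has $2^{n+1}-4$ edges and $2^n-2$ faces, one face for each crossing of~$D$.
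\item For every $j\in[n]$, the vertices that contain~$j$ induce a connected subgraph, and so do the vertices that do not contain~$j$.
\end{enumerate}
Such a graph is called an \defi{$n$-Venn quadrangulation}.
We consider three parameters:
\begin{itemize}[leftmargin=8mm]
\item $\nu(D)$ is the number of edges of a maximum matching in~$Q(D)$.
\item $c(D)$ is the length of a longest cycle in~$Q(D)$. It measures how many regions can be split by a new curve that avoids all crossings and enters no region twice.
\item $t(D)$ is the least number of crossings of~$D$ on a curve that extends~$D$ to an $(n+1)$-Venn diagram. In other words, it is the least number of triple points in an extension of~$D$.
\end{itemize}
Conjecture~\ref{conj:winkler} says that $t(D)=0$.
This is equivalent to $c(D)=2^n$, and it implies $\nu(D)=2^{n-1}$.

The main theorem of~\cite{BKMRV} provides diagrams with $\nu(D)<2^{n-1}$.
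Its proof starts from a 6-Venn diagram, found by computer, in which 12 pairwise nonadjacent regions have only 11 neighbors, and doubles it repeatedly.
As each doubling duplicates the obstacle, that proof in fact gives $\nu(D)\leq\frac{63}{128}2^n$ and $c(D)\leq\frac{63}{64}2^n$.
We are not aware of stronger bounds in the literature.

\subsubsection{The counterexamples}

Our main result is that asymptotically one third of all regions can be lost, even if all curves are convex.

\begin{theorem}
\label{thm:counter}
For every $n\geq 2$ there is a simple monotone $n$-Venn diagram~$D$ with
\[
\nu(D)\leq\Big(\frac13+\varepsilon_n\Big)2^n,\qquad
c(D)\leq\Big(\frac23+\varepsilon_n\Big)2^n,\qquad
t(D)\geq\Big(\frac13-\varepsilon_n\Big)2^n,
\]
where $\varepsilon_n=O(n^{-3/2})$.
\end{theorem}

None of the three constants can be improved, not even by diagrams that are not monotone.

\begin{theorem}
\label{thm:optimal}
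For $n\geq 4$, every simple $n$-Venn diagram~$D$ satisfies
\[
\nu(D)\geq\frac{2^n}{3}+\frac n6,\qquad
c(D)\geq\frac23\cdot 2^n+2,\qquad
t(D)\leq\frac{2^n-2}{3}.
\]
\end{theorem}

Thus, as $n\to\infty$, we have
\[
\min_D\frac{\nu(D)}{2^n}\to\frac13,\qquad
\min_D\frac{c(D)}{2^n}\to\frac23,\qquad
\max_D\frac{t(D)}{2^n}\to\frac13,
\]
whether $D$ ranges over all simple $n$-Venn diagrams or only over the monotone ones.
The bound on~$t(D)$ in Theorem~\ref{thm:optimal} is a sharp quantitative form, for simple diagrams, of the theorem of Chilakamarri, Hamburger and Pippert.
For the bound on~$c(D)$ we show that Venn quadrangulations are essentially 4-connected, and we apply a theorem of Wigal and Yu~\cite{WY} and of Kessler and Schmidt~\cite{KS}.

\subsection{Filling a Venn diagram with a prescribed pattern}

We derive Theorem~\ref{thm:counter} from a general packing result.
Consider $m$ \defi{wires} that run from left to right through a vertical strip and cross two at a time.
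We call this arrangement a \defi{sweep} if no two of its regions have the same set of wires below them.
For example, every simple arrangement of pseudolines is a sweep.
The condition on the regions is clearly necessary for the arrangement to occur as a part of a Venn diagram, with the wires on distinct curves.
It is also sufficient, and the arrangement can even be made to fill almost the entire diagram.

\begin{theorem}
\label{thm:packing}
Let $T$ be a sweep with $m\geq 1$ wires and $d$ regions.
For every $n\geq 2$ there is a simple monotone $n$-Venn diagram that contains disjoint copies of~$T$, such that the fraction of regions that belong to none of the copies is at most
\[
\Big(1-\frac{d}{2^m}\Big)^{\lfloor (n-1)/(2m+2)\rfloor}+n\,2^{-(n-1)/2}.
\]
\end{theorem}

Here copies may be mirrored, and they are \defi{disjoint} if they share no region; the formal definitions are given in the next section.
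Theorem~\ref{thm:packing} is similar in spirit to the result of Gruslys and Letzter~\cite{GL} on almost partitioning the hypercube into copies of one of its subgraphs.
In our setting, the copies and all leftover vertices must in addition fit together into one plane graph satisfying (Q1)--(Q3).

\section{Proof of Theorem~\ref{thm:packing}}
\label{sec:packing}

We view a large hypercube as a product of two hypercubes, one of which contains~$T$.
A fixed fraction of the product is covered by copies of~$T$.
The rest consists, up to a small error, of copies of the second factor, and these are filled recursively.

\subsection{Sweeps}

Let $X$ be a finite set of wires.
We write a permutation~$\pi$ of~$X$ as a word that lists the wires from bottom to top.
A \defi{prefix} of~$\pi$ is the set of its first $i$ letters for some $0\leq i\leq |X|$, and $C(\pi)$ denotes the set of all $|X|+1$ prefixes.
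A \defi{swap} exchanges two neighboring letters, which destroys one prefix and creates another one.

In this language, a \defi{sweep} on~$X$ is a sequence $S=(\pi_0,\ldots,\pi_\ell)$ of permutations of~$X$, each obtained from the previous one by a swap, such that no swap creates a set that has been a prefix before.
Equivalently, the times at which any given set is a prefix form an interval.
The \defi{regions} of~$S$ are the elements of $V(S):=\bigcup_i C(\pi_i)$, and those not in $C(\pi_0)\cup C(\pi_\ell)$ are \defi{inner} regions.
The sweep is \defi{trivial} if $\ell=0$, and \defi{full} if $V(S)=2^X$.
The mirrored sequence $\rev(S):=(\pi_\ell,\ldots,\pi_0)$ is also a sweep.
Sweeps are a non-cyclic variant of the rhombic strips of~\cite{ACFKL}.

A \defi{copy} of~$S$ in another sequence of permutations is a contiguous subsequence that, after renaming the wires and possibly replacing $S$ by~$\rev(S)$, has the form $(\alpha\pi_0\beta,\ldots,\alpha\pi_\ell\beta)$ with fixed words $\alpha$ and~$\beta$.
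Its regions are obtained by adding the letters of~$\alpha$ to the regions of~$S$.

For a new wire $z\notin X$, the \defi{double}~$S^z$ is defined as follows:
Run $S$ with $z$ on top, move $z$ to the bottom by $|X|$ swaps, and run $\rev(S)$ with $z$ at the bottom.
This is a sweep from $\pi_0z$ to~$z\pi_0$.
Its regions are the sets $x$ and $x\cup\{z\}$ for $x\in V(S)$, and they are partitioned by two copies of~$S$.
Doubling is the wire version of the gluing along a ladder used in~\cite{BKMRV}.

\begin{lemma}
\label{lem:close}
If $S$ is a full sweep on $n-1\geq 1$ wires, then there is a simple monotone $n$-Venn diagram whose regions are partitioned by two copies of~$S$.
\end{lemma}

\begin{proof}
Run $S^z$, and then move $z$ back to the top.
This leads back to the first permutation~$\pi_0z$, so we obtain a cyclic sequence of permutations.
The sets created while $z$ moves up are prefixes of~$\pi_0$, and they stay until the cycle is closed.
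Hence every set of wires is a prefix during exactly one cyclic time interval.
Draw the sequence around an annulus, with the bottom on the outside and with one crossing for each swap.
Every wire becomes a simple closed curve, and the points enclosed by exactly the wires of a given set form one region.
So this is a simple $n$-Venn diagram.
Two regions are adjacent if and only if they are consecutive prefixes of one of the permutations, and therefore the diagram is monotone.
\end{proof}

\subsection{Routes and substitution}

A route is an additional wire~$*$ that passes through each region of a sweep at most once.
Formally, a \defi{route} of a sweep~$S$ on~$X$ is a sequence of permutations of $X\cup\{*\}$, consecutive ones differing by a swap, with two properties:
It turns into~$S$ if we delete~$*$ and suppress repetitions, and the set of wires below~$*$ never returns to a value that it has left.
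The successive values $x_0,\ldots,x_r$ of this set are the regions \defi{visited} by the route.
Every other region of~$S$ lies either below the route or above the route for as long as it is a prefix.

The first route in the following lemma is the binary reflected Gray code, which is familiar from the classical constructions of Venn diagrams; see~\cite{RW}.

\begin{lemma}
\label{lem:routes}
Let $\sigma$ be a permutation of a nonempty set~$X$, and let $z$ be its first letter.
There is a full sweep on~$X$ that starts with~$\sigma$ and has the following two routes, both starting in~$\emptyset$:
\begin{enumerate}[label=(\alph*),leftmargin=8mm]
\item a route $x_0,x_1,\ldots$ that visits all regions and satisfies $x_{2i+1}=x_{2i}\oplus\{z\}$ for all~$i$;
\item a route that after~$\emptyset$ visits precisely the regions that are not in~$C(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\sigma=12\cdots m$, and we use induction on~$m$.
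For $m=1$ we take the trivial sweep with the routes $(\emptyset,\{1\})$ and~$(\emptyset)$.
Given the sweep~$G$ for~$m$, we take $G^w$ with $w:=m+1$.

Any route $x_0,\ldots,x_r$ of~$G$ yields the route
\[
x_0,\ldots,x_r,\;x_r\cup\{w\},\ldots,x_0\cup\{w\}
\]
of~$G^w$.
Indeed, we follow the given route with $w$ on top, move $w$ to the bottom past all wires and past~$*$, and follow the given route backwards.
This operation preserves~(a).
For~(b), the new route has reached the region~$\{w\}$ when the sweep has reached its last permutation $w12\cdots m$.
The regions outside $C(12\cdots mw)$ that are still unvisited are the sets $\{w\}\cup[i]$ for $1\leq i\leq m-1$.
We visit them by moving $*$ up past the wires $1,\ldots,m-1$.
\end{proof}

Next we replace a route by a bundle of wires.
Let $S$ be a sweep on~$X$ with a route $x_0,\ldots,x_r$.
Let $S_0,\ldots,S_r$ be sweeps on a nonempty set~$Y$ disjoint from~$X$, each starting with the last permutation of the previous one.
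To \defi{substitute} them into the route, we replace~$*$ by a block consisting of the wires of~$Y$.
When the block has arrived in the region~$x_i$, we run $S_i$ inside the block.
A swap of~$*$ with a wire of~$X$ is replaced by $|Y|$ swaps that move this wire through the block.

\begin{lemma}
\label{lem:subst}
The substitution produces a sweep on $X\cup Y$.
Its regions are the sets $x_i\cup y$ for $0\leq i\leq r$ and $y\in V(S_i)$, the regions~$x$ of~$S$ below the route, and the sets $x\cup Y$ for the regions~$x$ of~$S$ above the route.
\end{lemma}

\begin{proof}
Every prefix intersects~$X$ in a region of~$S$.
We fix $x\in V(S)$ and consider the prefixes whose intersection with~$X$ is~$x$.
They occur in the time interval during which $x$ is a prefix of the permutation induced on~$X$.
If $x$ is not visited, then the only such prefix is $x$ throughout this interval, or $x\cup Y$ throughout this interval.

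Now let $x=x_i$, and let $\tau$ and~$\tau'$ be the first and last permutation of~$S_i$.
Before the block enters~$x$, the only such prefix is a fixed one of the two sets $x$ and~$x\cup Y$.
While the block enters, the other sets $x\cup y$ with $y\in C(\tau)$ are created, and none of them is destroyed.
Then $S_i$ is run.
While the block leaves, the sets $x\cup y$ with $y\in C(\tau')$ are destroyed one by one, until only $x$ or $x\cup Y$ remains, and the block never returns.
(There is no entering phase if $i=0$, and no leaving phase if $i=r$.)
As $S_i$ is a sweep, each set $x\cup y$ with $y\in V(S_i)$ is a prefix during a single interval, and no other sets occur.
\end{proof}

\subsection{The recursion}

The following lemma is the main step of the construction.

\begin{lemma}
\label{lem:step}
Let $T$ be a sweep with $m\geq 1$ wires and $d$ regions.
If there is a full sweep on $s\geq 1$ wires with $f$ disjoint copies of~$T$, then there is a full sweep on $s+m+1$ wires with
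\[
2(2^s-s-1)+(2^{m+1}-2d)f
\]
disjoint copies of~$T$.
\end{lemma}

\begin{proof}
Let $X$ be the set of $m+1$ wires of the double~$T^z$, let $\sigma$ be its last permutation, and let $A:=V(T^z)$.
Then $|A|=2d$, the first letter of~$\sigma$ is~$z$, and $A$ is closed under $x\mapsto x\oplus\{z\}$.
Let $S$ be the given full sweep, on a set~$Y$ disjoint from~$X$, and let $\tau$ be its first permutation.
We identify $2^{X\cup Y}$ with $2^X\times 2^Y$.
We construct a sweep~$L$ that ends with~$\tau\sigma$ and a sweep~$R$ that starts with~$\tau\sigma$.

\emph{The left part.}
Apply Lemma~\ref{lem:routes}~(b) to the word~$\tau$ read backwards.
Turn the resulting sweep and route upside down, which complements all regions, and reverse time.
We obtain a full sweep on~$Y$ that ends with~$\tau$, and a route $y_1,\ldots,y_r,Y$, where $y_1,\ldots,y_r$ are the $r=2^s-s-1$ sets in $2^Y\setminus C(\tau)$.
The unvisited regions are the prefixes of~$\tau$ other than~$Y$.
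They lie below the route, because the route ends on top.

In the regions $y_1,\ldots,y_r$ we substitute $T^z$ and $\rev(T^z)$ alternately, such that $y_r$ receives~$T^z$.
In the last region~$Y$ we substitute the trivial sweep~$(\sigma)$.
By Lemma~\ref{lem:subst}, this gives a sweep~$L$ that ends with~$\tau\sigma$ and satisfies
\begin{equation}
\label{eq:L}
V(L)=\big(A\times(2^Y\setminus C(\tau))\big)\,\cup\, C(\tau\sigma).
\end{equation}

\emph{The right part.}
Take the full sweep on~$X$ that starts with~$\sigma$ and the route $x_0,x_1,\ldots$ from Lemma~\ref{lem:routes}~(a).
Each pair $\{x_{2i},x_{2i+1}\}$ is either contained in~$A$ or disjoint from~$A$.
In the first case we substitute the trivial sweep~$(\tau)$ in both regions.
In the second case we substitute $S$ in~$x_{2i}$ and $\rev(S)$ in~$x_{2i+1}$.
In both cases the block is in the order~$\tau$ before and after the pair, so the substitution is well defined.
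Since $x_0=\emptyset$, it gives a sweep~$R$ that starts with~$\tau\sigma$, and
\begin{equation}
\label{eq:R}
V(R)=\big(A\times C(\tau)\big)\,\cup\,\big((2^X\setminus A)\times 2^Y\big).
\end{equation}

By~\eqref{eq:L} and~\eqref{eq:R} we have $V(L)\cup V(R)=2^{X\cup Y}$ and $V(L)\cap V(R)=C(\tau\sigma)$.
So every common region of $L$ and~$R$ is a prefix of the permutation in which they meet, and running $L$ and then~$R$ gives a full sweep.
It contains two disjoint copies of~$T$ in each of the $r$ sets $A\times\{y_i\}$, and $f$ disjoint copies in each of the $2^{m+1}-2d$ sets $\{x\}\times 2^Y$ with $x\notin A$.
All these sets are pairwise disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $\delta:=d/2^m$.
For $s\geq 1$, let $\rho_s$ be the smallest possible fraction of regions of a full sweep on $s$ wires that are left uncovered by disjoint copies of~$T$.
Full sweeps exist by Lemma~\ref{lem:routes}, so $\rho_s\leq 1$ is well defined.
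In the sweep from Lemma~\ref{lem:step}, the number of uncovered regions is
\[
2^{s+m+1}-2d(2^s-s-1)-(2^{m+1}-2d)df=2d(s+1)+(2^{m+1}-2d)(2^s-df).
\]
Dividing by $2^{s+m+1}$ yields
\[
\rho_{s+m+1}\leq(1-\delta)\rho_s+\delta\,\frac{s+1}{2^s}.
\]
As $(s+1)/2^s$ is decreasing, induction on~$j$ gives $\rho_{s+j(m+1)}\leq(1-\delta)^j+(s+1)/2^s$ for all $j\geq 0$.
We choose $j:=\lfloor(n-1)/(2m+2)\rfloor$ and $s:=n-1-j(m+1)\geq(n-1)/2$, and obtain
\[
\rho_{n-1}\leq(1-\delta)^j+n\,2^{-(n-1)/2}.
\]
Applying Lemma~\ref{lem:close} doubles both the number of regions and the number of copies, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:counter}}
\label{sec:counter}

We call a region of a sweep \defi{even} or \defi{odd} according to its cardinality.
We need a sweep in which almost two thirds of the regions are odd and inner.
The model for this is the vertex-face incidence graph of a plane triangulation, which also underlies the extremal examples in~\cite{WY}.
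To obtain a good error term, the number of regions should moreover be exponential in the number of wires.

\begin{lemma}
\label{lem:tile}
Let $h_0:=1$, $h_1:=2$ and $h_{k+1}:=2h_k+h_{k-1}$.
For every $k\geq 0$ there is a sweep~$T_k$ on $2k$ wires with $h_k$ even regions and $2h_k-2$ odd regions.
\end{lemma}

\begin{proof}
Let $T_0$ be the trivial sweep on no wires, and let $T_1:=(12,21)$.
By renaming wires, a sweep can be run from any given permutation.
For $k\geq 1$, let $\pi$ be a permutation of a set~$X$ of $2k$ wires, and let $p$ and~$q$ be two new wires.
The sequence~$T_{k+1}$ starts with~$\pi qp$ and proceeds as follows:
\begin{enumerate}[label=(\roman*),leftmargin=10mm]
\item Swap $q$ and~$p$.
\item Run $T_k$ on~$X$, which leads to a permutation $\pi'pq$.
\item Move $p$ to the bottom, which gives $p\pi'q$.
\item Run $T_{k-1}$ on the wires of~$\pi'$ other than the first and last one, which leads to a permutation $p\pi''q$.
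\item Move $q$ down to the second position, which gives $pq\pi''$.
\item Run $T_k$ on~$X$.
\item Swap $p$ and~$q$.
\end{enumerate}
For example, $T_2=(1234,1243,2143,2413,4213,4231,4321,4312,3412)$.

We group the prefixes by their intersection with~$\{p,q\}$.
Those with intersection~$\emptyset$ are the regions of the copy of~$T_k$ in~(ii), and none of them is created outside of~(ii).
Those with intersection~$\{p,q\}$ are the regions of the copy of~$T_k$ in~(vi), and none of them is destroyed outside of~(vi).
Those with intersection~$\{p\}$ are $X\cup\{p\}$, $\{p\}$, and the regions of the copy of~$T_{k-1}$ in~(iv).
None of them is destroyed before~(iv) or created after~(iv).
Those with intersection~$\{q\}$ are $X\cup\{q\}$ and~$\{q\}$, which occur only in the first and the last permutation, respectively.
Hence every set is a prefix during an interval, i.e., $T_{k+1}$ is a sweep.

Each of the three copies has 0 or 2 wires below it, so the parities of its regions are preserved.
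The four remaining regions are odd.
Therefore $T_{k+1}$ has $2h_k+h_{k-1}=h_{k+1}$ even regions and $2(2h_k-2)+(2h_{k-1}-2)+4=2h_{k+1}-2$ odd regions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The sweep~$T_k$ has $d_k:=3h_k-2$ regions.
We have $d_0=1$, $d_1=4$ and $d_{k+1}\geq 2d_k+d_{k-1}$.
Since $2^{5/4}<1+\sqrt2$, it follows that $d_k\geq 2^{5k/4}$.
The first and last permutation of~$T_k$ have $k$ odd prefixes each, so the number of odd inner regions is at least
\begin{equation}
\label{eq:odd}
2h_k-2-2k\geq\tfrac23d_k-(2k+1).
\end{equation}

We choose $k:=\lceil\frac54\log_2n\rceil$, so that
\[
d_k\geq n^{25/16}\qquad\text{and}\qquad d_k/2^{2k}\geq 2^{-3k/4}\geq\tfrac12n^{-15/16}.
\]
Let $D$ be the diagram given by Theorem~\ref{thm:packing} for $T=T_k$.
The fraction of its regions that are not covered by the copies of~$T_k$ is at most
\[
\exp\big(-\Omega(n^{1/16}/\log n)\big)+n\,2^{-(n-1)/2}=O(n^{-3/2}).
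\]
Let $I$ be the set of regions of~$D$ that correspond to an odd inner region of~$T_k$ in one of the copies.
From~\eqref{eq:odd} and $(2k+1)/d_k=O(n^{-3/2})$ we obtain
\begin{equation}
\label{eq:I}
|I|\geq\Big(\frac23-O(n^{-3/2})\Big)2^n.
\end{equation}
An inner region of a copy is created and destroyed within that copy, so all its neighbors in~$Q(D)$ belong to the same copy.
In particular, every neighbor of a region in~$I$ corresponds to an even region of~$T_k$.
As the copies are disjoint, $I$ is an independent set in~$Q(D)$.

Every edge of~$Q(D)$ has an end outside of~$I$, and hence
\[
\nu(D)\leq 2^n-|I|\qquad\text{and}\qquad c(D)\leq 2(2^n-|I|).
\]
Finally, consider a curve that extends~$D$ to an $(n+1)$-Venn diagram.
Its intersection points with the curves of~$D$ cut it into arcs.
Every region of~$D$ is a disc that is split into exactly two parts, so it contains exactly one arc.
This defines a cyclic ordering of the $2^n$ regions, in which at least $2|I|-2^n$ pairs of consecutive regions lie in~$I$.
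The two regions of such a pair are not adjacent, so the curve passes from one to the other through a crossing of~$D$.
These crossings are distinct, because the curve is simple.
Thus $t(D)\geq 2|I|-2^n$, and all three bounds follow from~\eqref{eq:I}.
\end{proof}

We remark that $T_3$ has at least 16 odd inner regions and only 12 even regions, so a diagram that contains a copy of it has no perfect matching in its dual graph.
Lemmas~\ref{lem:close} and~\ref{lem:step} with $s\geq 2$ therefore give explicit monotone counterexamples to Conjecture~\ref{conj:winkler} for all $n\geq 10$, without any computer search.

\section{Proof of Theorem~\ref{thm:optimal}}
\label{sec:optimal}

Throughout this section, $D$ is a simple $n$-Venn diagram with $n\geq 4$, and $P:=Q(D)$.
Every face of~$P$ is bounded by a \defi{square}, i.e., a 2-dimensional subcube of~$Q_n$.
A square is determined by two adjacent edges, and also by two opposite vertices.
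Distinct faces are bounded by distinct squares, as $P$ is not a 4-cycle.
It follows that $P$ has minimum degree at least~3.
If the edges at a vertex~$v$ have the types $j_1,\ldots,j_r$ in cyclic order, then the other vertices of the faces at~$v$ form a cycle
\[
\big(v\oplus\{j_1\},\,v\oplus\{j_1,j_2\},\,v\oplus\{j_2\},\ldots,v\oplus\{j_r\},\,v\oplus\{j_r,j_1\}\big)
\]
in~$P$, which we call the \defi{link} of~$v$.
We prove the three bounds one after the other.

\subsection{Large matchings}

\begin{proof}[Proof of the bound on $\nu(D)$]
Let $I$ be a maximum independent set of~$P$.
As $P$ is bipartite, K\H{o}nig's theorem gives $\nu(D)=2^n-|I|$.
If $|I|\leq\frac58 2^n$, then $\nu(D)\geq 2^n/3+2^n/24\geq 2^n/3+n/6$.
So we assume that $|I|>\frac582^n$.
Let $\ell$ be the number of edges with no end in~$I$.
Counting the edges at~$I$ gives $3|I|\leq 2^{n+1}-4-\ell$, and hence $\nu(D)\geq(2^n+4+\ell)/3$.
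It suffices to show that $2\ell>n-3$, and for this we may assume that $2\ell<n$.

Let $W$ consist of the even vertices in~$I$ and the odd vertices not in~$I$.
Both $W$ and its complement have at least $|I|-2^{n-1}>2^{n-3}$ elements, and the edges between them are exactly the $\ell$ edges with no end in~$I$.
By planar duality, the corresponding curve segments of~$D$ decompose into cycles, of lengths $\ell_1,\ldots,\ell_r$ with sum~$\ell$.
The $i$th cycle contains $\ell_i$ crossings, so it meets at most $2\ell_i$ curves.
Any two curves of a Venn diagram intersect, so all remaining curves lie on the same side of the cycle.
The labels of the regions on the other side agree on these remaining curves, so that side contains at most $4^{\ell_i}$ regions.
Either $W$ or its complement is the symmetric difference of these $r$ small sides.
Thus $2^{n-3}<\sum_i4^{\ell_i}\leq 4^\ell$, as required.
\end{proof}

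\subsection{Long cycles}

A connected graph is \defi{essentially 4-connected} if removing at most three vertices leaves either a connected graph, or exactly two components, one of which is a single vertex.

\begin{theorem}[{\cite[Thm.~1.1]{WY}}, see also~\cite{KS}]
\label{thm:WY}
Every essentially 4-connected planar graph on $N\geq 6$ vertices has a cycle of length at least $(2N+6)/3$.
\end{theorem}

The bound on~$c(D)$ is immediate from Theorem~\ref{thm:WY} and the following lemma.

\begin{lemma}
\label{lem:conn}
If $Z$ is a set of at most three vertices such that $P-Z$ is disconnected, then $|Z|=3$, and $P-Z$ has exactly two components, one of which is a single vertex.
\end{lemma}

\begin{proof}
We first assume that $Z$ is an inclusion-minimal separating set.
Then every $v\in Z$ has a neighbor in each component of~$P-Z$.
So the link of~$v$ meets two components, and therefore it contains two vertices of~$Z$.
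It follows that $|Z|=3$, which shows that the minimality assumption is no restriction.
It also follows that any two vertices of~$Z$ differ in at most two coordinates.
Every coordinate that is not constant on~$Z$ contributes 2 to the sum of the three pairwise Hamming distances, and this sum is at most~6.
Hence $Z$ lies in a 3-dimensional subcube~$F$ of~$Q_n$.

For each of the $n-3\geq 1$ coordinates that are constant on~$F$, the vertices that differ from~$F$ in this coordinate induce a connected subgraph of~$P-Z$ by~(Q3).
Any two of these subgraphs intersect, so all vertices outside of~$F$ lie in one component of~$P-Z$.
Let $K$ be any other component.
All neighbors of a vertex of~$K$ lie in~$F$.
So this vertex is adjacent in~$P$ to exactly its three neighbors in~$F$, and the three squares of~$F$ containing it bound faces.

If $K$ met all six squares of~$F$, then all of them would bound faces, which forces $P=F$ and contradicts $n\geq 4$.
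So $K$ misses some square of~$F$, and is contained in the opposite one.
It has $|K|$ neighbors in the missed square, and for $|K|=1,2,3,4$ it has $2,2,1,0$ further neighbors in its own square, respectively.
All of them belong to~$Z$, and consequently $|K|=1$.
Three vertices of a hypercube have at most one common neighbor, so $K$ is unique.
\end{proof}

\subsection{Extensions with few triple points}

A \defi{diagonal} is a new edge that joins two opposite vertices of a face of~$P$.
It corresponds to a curve passing straight through a crossing of~$D$.
As in~\cite{CHP}, we obtain the new curve from a Hamilton cycle in a planar supergraph of~$P$.
We use Tutte's theorem~\cite{Tut} that every 4-connected planar graph is Hamiltonian.
By Lemma~\ref{lem:conn}, the only obstacles to 4-connectivity are the vertices of degree~3, and we remove them in pairs where possible.
The strategy of reaching 4-connectivity with few modifications has been used for triangulations, for example in~\cite{CHKTW}.

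\begin{lemma}
\label{lem:two}
Every face of~$P$ contains at most two vertices of degree~3.
\end{lemma}

\begin{proof}
Suppose that a face~$F$ contains three such vertices.
They form a path, and each of them has one edge that leaves~$F$.
For two adjacent vertices of the path, these edges are opposite in a common face.
So all three edges have the same type~$j$.
Every edge of~$F$ has an end on the path, so the face on its other side has edges of type~$j$.
At the fourth vertex of~$F$, two of these faces share the edge of type~$j$, so this vertex has degree~3 as well.
Hence all edges that leave~$F$ have type~$j$.
Now (Q3) implies $2^{n-1}=4$, a contradiction.
\end{proof}

Let $\Gamma$ be the multigraph on the vertices of degree~3 of~$P$ that has one edge~$uv$ for every face containing two such vertices $u$ and~$v$.
By Lemma~\ref{lem:two}, its maximum degree is at most~3.

\begin{lemma}
\label{lem:gamma}
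Every maximum matching~$M$ of~$\Gamma$ satisfies $|V(\Gamma)|-|M|\leq(2^n-2)/3$.
\end{lemma}

\begin{proof}
For $U\subseteq V(\Gamma)$, let $e(U)$ be the number of edges of~$\Gamma$ within~$U$, and let $f(U)$ be the number of faces of~$P$ with exactly one vertex in~$U$.
Then $3|U|=2e(U)+f(U)$.

We claim that $f(U)\neq 1$.
Otherwise, let $j$ be an edge type on the unique face with exactly one vertex in~$U$.
We count the pairs $(v,F)$ in which $F$ is a face with edges of type~$j$, and $v\in U$ lies on~$F$.
Counting by faces gives an odd number.
However, a vertex $v\in U$ is in two pairs if it has an edge of type~$j$, and in no pair otherwise.
This contradiction proves the claim.

If $|U|$ is odd, then $f(U)$ is odd, and hence $f(U)\geq 3$.
It follows that $e(U)\leq 3\lfloor|U|/2\rfloor$ for every set~$U$.
By the Tutte--Berge formula (see~\cite{LP}), there is a set $Z\subseteq V(\Gamma)$ with $|M|=|Z|+\sum_U\lfloor|U|/2\rfloor$, where $U$ ranges over the components of~$\Gamma-Z$.
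Therefore
\[
|E(\Gamma)|\leq 3|Z|+\sum\nolimits_Ue(U)\leq 3|M|.
\]
We conclude that $3(|V(\Gamma)|-|M|)\leq 3|V(\Gamma)|-|E(\Gamma)|$.
The right-hand side is the number of faces that contain a vertex of degree~3, so it is at most $2^n-2$.
\end{proof}

\begin{proof}[Proof of the bound on $t(D)$]
We call an edge of~$\Gamma$ \defi{short} if its ends are adjacent in~$P$, and \defi{long} if they are opposite in a face.
Let $M$ be a maximum matching of~$\Gamma$ with as few short edges as possible.
We obtain a graph~$P^+$ from~$P$ by adding the following diagonals:
\begin{enumerate}[label=(\roman*),leftmargin=10mm]
\item For every long edge $uv\in M$, we add the diagonal~$uv$.
\item For every vertex of~$\Gamma$ not covered by~$M$, we add one diagonal that starts at this vertex.
\item For every short edge $uv\in M$, let $(u,v,a',a)$ and $(u,v,b',b)$ be the two faces at the edge~$uv$ of~$P$. We add the diagonals $ua'$ and~$vb$.
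\end{enumerate}
By Lemma~\ref{lem:two}, a face used in~(i) or~(iii) contains no vertex of~$\Gamma$ other than $u$ and~$v$.
As $M$ is maximum, no face contains two uncovered vertices of~$\Gamma$.
So every face receives at most one diagonal, and $P^+$ is a simple plane graph.
A set of at most three vertices that separates~$P^+$ also separates~$P$.
By Lemma~\ref{lem:conn}, it splits $P$ into a vertex of degree~3 and one other component, but these are joined by a diagonal.
Hence $P^+$ is 4-connected, and by Tutte's theorem it has a Hamilton cycle.
Let $H$ be one with as few diagonals as possible.

We claim that for every short edge $uv\in M$, the cycle~$H$ uses at most one of the two diagonals in~(iii).
First note that no other diagonal ends in $u$ or~$v$.
By Lemma~\ref{lem:two}, such a diagonal could only come from an uncovered vertex in~(ii).
It would then be a long edge of~$\Gamma$ that could replace $uv$ in~$M$, contrary to the choice of~$M$.
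Thus the neighbors of~$u$ in~$P^+$ are $v,a,b,a'$, and those of~$v$ are $u,a',b',b$.
Suppose that $H$ uses both $ua'$ and~$vb$.
Since $H$ does not contain the 4-cycle $(u,a',v,b)$, it contains one of the following four configurations, which we reroute as indicated:
\[
\begin{array}{rcl}
(a',u,v,b)&\longrightarrow&(a',v,u,b),\\[1mm]
(a,u,a',v,b)&\longrightarrow&(a,a',v,u,b),\\[1mm]
(a',u,b,v,b')&\longrightarrow&(a',v,u,b,b'),\\[1mm]
(a,u,a')\text{ and }(b,v,b')&\longrightarrow&(a,u,v,a')\text{ and }(b,b').
\end{array}
\]
The paths on the right use only edges of~$P$.
In each case we obtain a Hamilton cycle with fewer diagonals, which proves the claim.

By the claim and Lemma~\ref{lem:gamma}, the number of diagonals in~$H$ is at most
\[
|M|+\big(|V(\Gamma)|-2|M|\big)\leq(2^n-2)/3.
\]
We draw $H$ as a simple closed curve, where an edge of~$P$ crosses the corresponding curve segment of~$D$, and a diagonal passes through the crossing of~$D$ that corresponds to its face.
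This curve meets every region of~$D$ in exactly one arc, which splits the region into one part inside and one part outside the curve.
So it extends $D$ to an $(n+1)$-Venn diagram, and it contains at most $(2^n-2)/3$ crossings of~$D$.
This completes the proof of Theorem~\ref{thm:optimal}.
\end{proof}

\section{Open questions}

Our results determine the leading terms, but not the second-order terms.
For example, they place $\min_D\nu(D)-2^n/3$ between $n/6$ and $O(2^n/n^{3/2})$.
Is this difference bounded by a polynomial in~$n$?

The diagrams of Theorem~\ref{thm:counter} have no long cycles because they have no large matchings.
How small can $c(D)/2^n$ be if $Q(D)$ has a perfect matching?

Finally, the authors of~\cite{BKMRV} ask about the proportion of diagrams with various properties, and their census shows that counterexamples to Conjecture~\ref{conj:winkler} are very rare for $n=6$.
Does every fixed sweep occur in almost all simple $n$-Venn diagrams as $n\to\infty$?
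A positive answer for~$T_3$ would show that almost all simple Venn diagrams are counterexamples.

\end{document}
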